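\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\ltworn}{L^{2}(\mathbb{R}^n)}
\newcommand{\ltwozn}{l^{2}(\mathbb{Z}^n)}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Tight frame generators and scaling functions]{A Short Proof of Dutkay's Characterization of Tight Frame Generators and Scaling Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
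Dutkay characterized the normalized tight frame generators of a shift invariant space by its local trace function, and deduced the equations that tie a semi-orthogonal wavelet to its scaling functions. We prove both results, in their original generality, from the identities of Plancherel and Parseval and the Cauchy--Schwarz inequality. Neither the fiberization theorem for frames nor the theorem on quasi-affine frames is assumed. The main simplification is to use shift invariance a second time, on the remainder of the wavelet expansion. The remainder is then bounded by the integral of one fixed integrable function over a set of small measure.
\end{abstract}
\maketitle
\tableofcontents

\section{\label{intro}Introduction}
A shift invariant subspace of $\ltworn$ has many tight frames made of integer translates, and one would like to recognize them from the Fourier transforms of their generators. The central result of Dutkay's paper \cite{Du1} does this by means of the local trace function (\cite[theorems 4.3, 4.4 and 4.6]{Du1}). The paper culminates in the case of the core space of a semi-orthogonal wavelet, where the criterion becomes a system of equations between wavelets and scaling functions (\cite[theorem 6.4]{Du1}). We prove the general criterion in theorems \ref{compare} and \ref{trace}, and the result on wavelets in theorem \ref{main}.
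\par
The proofs in \cite{Du1} rest on two substantial theorems. One says that a system of translates is a frame exactly when almost all of its fibers are frames (\cite{RS1}, \cite{Bo1}). The other is the equivalence of affine and quasi-affine frames, found by A.~Ron and Z.~Shen \cite{RS2} and proved without decay assumptions by C.~Chui, X.~Shi and J.~St\"ockler \cite{CSS}.
\par
We do without the first theorem by comparing two generators directly. The tools are two standard lemmas, proved in section \ref{sums}. The comparison, in section \ref{local}, involves no frames in the fibers and no decomposition into singly generated spaces. Range functions appear only where a statement mentions them; the proof of theorem \ref{main} does not use them.
\par
The analytic difficulty lies in the second theorem. One averages the wavelet expansion over translations, as in \cite{CSS}, and must show that the very coarse scales leave nothing behind in the limit. The earlier proofs that we know use either specially placed coset representatives together with a count of overlapping translates, or lattice point estimates and almost periodic functions (see remark \ref{history}). In section \ref{convergence} these steps disappear. The remainder is a shift invariant quantity evaluated at a function with small support, so that support can be moved into one fixed cube. This observation is our main contribution; the theorems themselves are not new. Section \ref{wavelets} puts the two parts together, and also recovers the dimension formula and the characterizing equations of wavelets.
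\par
We end the introduction with notation. Inner products are linear in the first variable, $P_V$ is the orthogonal projection onto $V$, and families of vectors are indexed, so repetitions are allowed. We write $T_kf(x)=f(x-k)$ and
$$\widehat f(\xi)=\int_{\Rn}f(x)e^{-i\ip{x}{\xi}}\,dx,\qquad \cT f(\xi)=\bigl(\widehat f(\xi+2\pi k)\bigr)_{k\in\Zn}.$$
The standard basis of $\ltwozn$ is $(\delta_k)$. A \emph{period cube} is a translate of $C_0=[-\pi,\pi)^n$. By Plancherel's theorem, $(2\pi)^{-n/2}\cT$ is a unitary map of $\ltworn$ onto $L^2(C,\ltwozn)$ for each period cube $C$.

\begin{definition}
A countable family $(g_i)$ in a Hilbert space is a \emph{normalized tight frame} (NTF) for a closed subspace $V$ if all $g_i$ lie in $V$ and $\sum_i|\ip{f}{g_i}|^2=\|f\|^2$ for $f\in V$. A countable family $\Phi$ in $\ltworn$ is a \emph{NTF generator} for $V$ if $(T_k\varphi)_{k\in\Zn,\varphi\in\Phi}$ is a NTF for $V$. In that case $\Phi\subset V$, and $V$ is \emph{shift invariant}: $T_kV=V$ for $k\in\Zn$.
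\end{definition}

\section{\label{sums}The coefficient sums}
The first lemma expresses both requirements in the definition of a NTF as a single identity.

\begin{lemma}\label{dense}
A countable family $(g_i)$ in a Hilbert space $H$ is a NTF for a closed subspace $V$ if and only if
\begin{equation}\label{eqdense}
\sum_i|\ip{f}{g_i}|^2=\|P_Vf\|^2,\quad(f\in H).
\end{equation}
It is enough to check \eqref{eqdense} on a dense subset of $H$.
\end{lemma}

\begin{proof}
For a NTF, $\ip{f}{g_i}=\ip{P_Vf}{g_i}$, which gives \eqref{eqdense}. Suppose \eqref{eqdense} holds on a dense set. Each finite partial sum is at most $\|f\|^2$ there, hence everywhere. So $f\mapsto(\ip{f}{g_i})_i$ is a bounded map into $l^2$, and \eqref{eqdense} extends to $H$ by continuity. Taking $f\perp V$ shows that $g_i\in V$.
\end{proof}

For a countable family $\Phi$ in $\ltworn$ we consider two sums with values in $[0,\infty]$:
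$$E_\Phi(f)=\sum_{\varphi\in\Phi}\sum_{k\in\Zn}|\ip{f}{T_k\varphi}|^2,\qquad
Q_\Phi(\xi,v)=\sum_{\varphi\in\Phi}|\ip{v}{\cT\varphi(\xi)}|^2,$$
where $f\in\ltworn$ and $v\in\ltwozn$. They are linked by the usual periodization identity (see \cite{RS1}, \cite{Bo1}).

\begin{lemma}\label{period}
For every period cube $C$ and every $f\in\ltworn$,
$$E_\Phi(f)=(2\pi)^{-n}\int_CQ_\Phi(\xi,\cT f(\xi))\,d\xi.$$
\end{lemma}

\begin{proof}
The numbers
$$\ip{f}{T_k\varphi}=(2\pi)^{-n}\int_C\ip{\cT f(\xi)}{\cT\varphi(\xi)}e^{i\ip{k}{\xi}}\,d\xi$$
are the Fourier coefficients of the integrable function $\ip{\cT f}{\cT\varphi}$. Parseval's identity holds for any integrable function, with both sides infinite if it is not in $L^2(C)$. Apply it and sum over $\varphi$.
\end{proof}

\section{\label{local}The local trace function}
The entries of the dual Gramian of \cite{RS1} are given by
$$G_\Phi(\xi,s)=\sum_{\varphi\in\Phi}\widehat\varphi(\xi)\overline{\widehat\varphi(\xi+2\pi s)},\quad(\xi\in\Rn,\ s\in\Zn).$$
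For $s=0$ this is $Q_\Phi(\xi,\delta_0)$. If it is finite a.e., then by the Cauchy--Schwarz inequality all these series converge absolutely a.e. In that case, expanding the squares gives, for $\xi$ outside one null set and all finitely supported $v$,
\begin{equation}\label{expand}
Q_\Phi(\xi,v)=\sum_{r,t\in\Zn}\overline{v_r}\,v_t\,G_\Phi(\xi+2\pi r,t-r).
\end{equation}

\begin{theorem}\label{compare}
Let $\Phi_0$ be a NTF generator for $V$. For a countable family $\Phi$ in $\ltworn$, these conditions are equivalent:
\begin{enumerate}
\item $\Phi$ is a NTF generator for $V$;
\item for each $v\in\ltwozn$, $Q_\Phi(\cdot,v)=Q_{\Phi_0}(\cdot,v)$ a.e.;
\item the same holds for each $v=\delta_0+\alpha\delta_s$ with $s\neq0$ and $\alpha\in\{0,1,i\}$;
\item for each $s\in\Zn$, $G_\Phi(\cdot,s)=G_{\Phi_0}(\cdot,s)$ a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $v\in\ltwozn$ and a measurable subset $F$ of a period cube $C$, define $f$ by $\cT f=\chi_Fv$ on $C$. (Such test functions are also used in \cite{Bo1}.) Lemmas \ref{dense} and \ref{period} give
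$$\int_FQ_{\Phi_0}(\xi,v)\,d\xi=(2\pi)^n\|P_Vf\|^2<\infty.$$
Thus $Q_{\Phi_0}(\cdot,v)$ is finite a.e., and its integrals over all such $F$ depend only on $V$ and $v$. This proves that (i) implies (ii), which contains (iii). It also shows that \eqref{expand} applies to both families under (iii) or (iv), since each of these includes $G_\Phi(\cdot,0)=G_{\Phi_0}(\cdot,0)$.
\par
Assume (iii). For both families,
$$Q(\xi,\delta_0+\alpha\delta_s)=G(\xi,0)+|\alpha|^2G(\xi+2\pi s,0)+2\operatorname{Re}\bigl(\alpha G(\xi,s)\bigr).$$
The choices $\alpha=1$ and $\alpha=i$ give the real and imaginary parts of (iv).
\par
Assume (iv). If $\widehat f$ has compact support, then $\cT f(\xi)$ is finitely supported, so \eqref{expand} and lemma \ref{period} give $E_\Phi(f)=E_{\Phi_0}(f)=\|P_Vf\|^2$. Such $f$ are dense, and (i) follows from lemma \ref{dense}.
\end{proof}

\begin{definition}
Let $\lambda(r)$ be the unitary on $\ltwozn$ with $\lambda(r)\delta_k=\delta_{k+r}$. The \emph{periodic range function} of a shift invariant space $V$ (\cite{H}, \cite{Du1}) is the weakly measurable family of projections $J(\xi)$ on $\ltwozn$ such that $J(\xi+2\pi r)=\lambda(r)^*J(\xi)\lambda(r)$ and
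$$V=\{f\in\ltworn\,|\,J(\xi)\cT f(\xi)=\cT f(\xi)\mbox{ a.e.}\}.$$
For a positive operator $T$ on $\ltwozn$, the \emph{local trace function} is
$$\tau_{V,T}(\xi)=\Trace(TJ(\xi))=\|T^{1/2}J(\xi)\|_{HS}^2\in[0,\infty].$$
Here the trace is computed in an orthonormal basis of the range of $J(\xi)$, and $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm. For $T=\ip{\cdot}{v}v$ one gets the \emph{restricted local trace function} $\tau_{V,v}(\xi)=\|J(\xi)v\|^2$.
\end{definition}

\begin{theorem}\label{trace}
Let $V$ be a shift invariant space with periodic range function $J$. For a countable family $\Phi$ in $\ltworn$, these conditions are equivalent:
\begin{enumerate}
\item $\Phi$ is a NTF generator for $V$;
\item for each $v\in\ltwozn$, $\sum_{\varphi\in\Phi}|\ip{v}{\cT\varphi(\xi)}|^2=\|J(\xi)v\|^2$ a.e.;
\item for each $s\in\Zn\setminus\{0\}$ and $\alpha\in\{0,1,i\}$,
$$\sum_{\varphi\in\Phi}|\widehat\varphi(\xi)+\overline\alpha\,\widehat\varphi(\xi+2\pi s)|^2=\|J(\xi)(\delta_0+\alpha\delta_s)\|^2\quad\mbox{a.e.}$$
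\end{enumerate}
When they hold, every positive operator $T$ on $\ltwozn$ satisfies
\begin{equation}\label{eqtrace}
\tau_{V,T}(\xi)=\sum_{\varphi\in\Phi}\ip{T\cT\varphi(\xi)}{\cT\varphi(\xi)}\quad\mbox{a.e.}
\end{equation}
\end{theorem}

\begin{proof}
Define $\Phi_0=(\varphi_k)_{k\in\Zn}$ by $\cT\varphi_k(\xi)=J(\xi)\delta_k$ on $C_0$. Then
$$Q_{\Phi_0}(\xi,v)=\sum_k|\ip{J(\xi)v}{\delta_k}|^2=\|J(\xi)v\|^2$$
on $C_0$. The equality extends to $\Rn$, because on either side replacing $\xi$ by $\xi+2\pi r$ amounts to replacing $v$ by $\lambda(r)v$. For $f\in\ltworn$, the function $g$ with $\cT g=J\cT f$ lies in $V$, and $f-g$ is orthogonal to $V$ fiber by fiber. So $g=P_Vf$, and lemma \ref{period} gives $E_{\Phi_0}(f)=\|P_Vf\|^2$. Hence $\Phi_0$ is a NTF generator for $V$, and the equivalences are those of theorem \ref{compare}.
\par
An operator and its adjoint have the same Hilbert--Schmidt norm. Applying (ii) to the countably many vectors $T^{1/2}\delta_k$, we therefore get, a.e.,
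$$\tau_{V,T}(\xi)=\sum_k\|J(\xi)T^{1/2}\delta_k\|^2=\sum_{\varphi,k}|\langle\delta_k\,|\,T^{1/2}\cT\varphi(\xi)\rangle|^2=\sum_\varphi\|T^{1/2}\cT\varphi(\xi)\|^2,$$
which is \eqref{eqtrace}.
\end{proof}

In particular, two spaces with the same restricted local trace functions share the NTF generator $\Phi_0$, so they are equal.

\section{\label{convergence}A convergence theorem}
From now on $A$ is an $n\times n$ integer matrix whose eigenvalues all have modulus greater than $1$. Thus $A^{-j}\to0$ as $j\to\infty$, and $q=|\det A|\geq2$. The unitary $Df(x)=q^{1/2}f(Ax)$ satisfies $T_kD=DT_{Ak}$. We fix the cube $K=[1,3]^n$.

\begin{lemma}\label{small}
Let $(g_i)$ be a countable family in $\ltworn$ and put $S(h)=\sum_i|\ip{h}{g_i}|^2$. Suppose that $S$ is shift invariant, i.e.\ $S(T_kh)=S(h)$ for all $h$ and all $k\in\Zn$, and that $\rho=\sum_i|g_i|^2$ is integrable on $K$. Then, for compactly supported $f\in\ltworn$,
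$$\lim_{N\to\infty}\ \sup_{\nu\in\Zn}S(D^NT_\nu f)=0.$$
\end{lemma}

\begin{proof}
The support of $D^NT_\nu f$ is a translate of $A^{-N}\supp f$. For large $N$ this set has diameter at most $1$, so an integer shift moves the support onto a set $F\subset K$, of measure $q^{-N}|\supp f|$. The shift does not change $S$, and the Cauchy--Schwarz inequality gives
$$S(D^NT_\nu f)\leq\|f\|^2\int_F\rho.$$
This tends to $0$ uniformly in $\nu$, by the absolute continuity of the integral.
\end{proof}

For a finite family $\Psi$ in $\ltworn$, put
$$S_-(f)=\sum_{j<0}\sum_{\psi,k}|\ip{f}{D^jT_k\psi}|^2,\qquad S_+(f)=\sum_{j\geq0}\sum_{\psi,k}|\ip{f}{D^jT_k\psi}|^2,$$
where $\psi\in\Psi$ and $k\in\Zn$. Let $\Psi_-=(q^{-j/2}D^{-j}\psi)_{j\geq1,\psi\in\Psi}$.

\begin{theorem}\label{average}
If $S_-$ is shift invariant, then $S_-(f)=E_{\Psi_-}(f)$ for every compactly supported $f\in\ltworn$.
\end{theorem}

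\begin{proof}
We first check that lemma \ref{small} applies to $S_-$. The function $w=\sum_{\psi,k}|T_k\psi|^2$ has integral $\sum_\psi\|\psi\|^2<\infty$ over each unit cube. Since $A^{-j}\to0$ and $0\notin K$, the sets $A^{-j}K$, $j\geq1$, lie in one ball $U$, and they miss $K$ for all $j$ from some $m$ on. Two of them are then disjoint if their indices differ by at least $m$. Hence
$$\int_K\sum_{j\geq1}\sum_{\psi,k}|D^{-j}T_k\psi|^2=\sum_{j\geq1}\int_{A^{-j}K}w\leq m\int_Uw<\infty.$$
\par
Now split off the first $N$ scales. For every $\nu\in\Zn$,
$$S_-(f)=S_-(T_\nu f)=\sum_{j=1}^N\sum_{\psi,k}|\ip{f}{T_{A^jk-\nu}D^{-j}\psi}|^2+S_-(D^NT_\nu f).$$
Average over any $q^N$ representatives $\nu$ of $\Zn/A^N\Zn$. For $j\leq N$, each class modulo $A^j\Zn$ contains $q^{N-j}$ of them, so $A^jk-\nu$ takes each value $l\in\Zn$ exactly $q^{N-j}$ times. Therefore
$$S_-(f)=\sum_{j=1}^Nq^{-j}\sum_{\psi,l}|\ip{f}{T_lD^{-j}\psi}|^2+q^{-N}\sum_\nu S_-(D^NT_\nu f).$$
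As $N\to\infty$, the first term increases to $E_{\Psi_-}(f)$, and the second tends to $0$ by lemma \ref{small}.
\end{proof}

\begin{remark}\label{history}
The closest earlier argument is that of \cite{CSS}, where theorem \ref{average} is essentially proved for Bessel systems. The average over cosets, the Cauchy--Schwarz inequality on the support and the idea of staying away from the origin all come from that method. A detailed account, over local fields, is in \cite[lemmas 3.1 and 3.2]{BJ}. That method bounds only the \emph{average} of the remainders. For this it chooses the representatives $\nu$ in a suitable region depending on $N$, and bounds the overlap of the corresponding translates of $\supp f$. It then needs a second limit lemma to return from quasi-affine to affine systems. Lemma \ref{small} bounds each remainder separately, so the representatives are arbitrary and their overlaps play no role. It also serves as the second limit lemma (see corollary \ref{equations}). The saving comes from shift invariance, which is automatic for tight frames; the estimates of \cite{CSS} also cover frames that are not tight.
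\par
Convergence that is uniform over translations also occurs in the Fourier-side method of Laugesen \cite{La} and of Hern\'andez, Labate and Weiss \cite{HLW}. There one takes $\widehat f$ bounded and supported in a compact set away from $0$, counts lattice points in dilated balls, and compares the Fourier coefficients of almost periodic functions.
\end{remark}

\section{\label{wavelets}Wavelets and scaling functions}
A finite family $\Psi$ is a \emph{NTF wavelet} if $(D^jT_k\psi)_{j\in\mathbb{Z},k\in\Zn,\psi\in\Psi}$ is a NTF for $\ltworn$, that is, if $S_-(f)+S_+(f)=\|f\|^2$ for all $f$. The sum $S_+$ is always shift invariant, since $T_lD^jT_k=D^jT_{A^jl+k}$ and $A^jl\in\Zn$ for $j\geq0$. So for a NTF wavelet $S_-$ is shift invariant too, and theorem \ref{average} applies.
\par
A NTF wavelet is \emph{semi-orthogonal} if the spaces
$$W_j=\overline{\operatorname{span}}\{D^jT_k\psi\,|\,k\in\Zn,\psi\in\Psi\},\quad(j\in\mathbb{Z})$$
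are mutually orthogonal. Its core space is $V_0=\bigoplus_{j<0}W_j$. We write $B=A^*$.

\begin{theorem}\label{main}
Let $\Psi$ be a semi-orthogonal wavelet. Then $\Psi_-$ is a NTF generator for $V_0$. A countable family $\Phi$ in $\ltworn$ is contained in $V_0$ and is a NTF generator for it if and only if, for each $s\in\Zn$,
\begin{equation}\label{eqmain}
\sum_{\varphi\in\Phi}\widehat\varphi(\xi)\overline{\widehat\varphi(\xi+2\pi s)}
=\sum_{\psi\in\Psi}\sum_{j\geq1}\widehat\psi(B^j\xi)\overline{\widehat\psi(B^j(\xi+2\pi s))}\quad\mbox{a.e.}
\end{equation}
\end{theorem}

\begin{proof}
The wavelet coefficients of $P_{V_0}f$ are those of $f$ for $j<0$, and vanish for $j\geq0$. Hence $\|P_{V_0}f\|^2=S_-(f)$. By theorem \ref{average} and lemma \ref{dense}, $\Psi_-$ is a NTF generator for $V_0$. The Fourier transform of $q^{-j/2}D^{-j}\psi$ is $\widehat\psi(B^j\xi)$, so \eqref{eqmain} is condition (iv) of theorem \ref{compare} with $\Phi_0=\Psi_-$.
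\end{proof}

This completes the proof of the results announced in the introduction. The two classical facts rederived in \cite[remarks 6.1 and 6.3]{Du1} need no further estimates.

\begin{remark}
Let $J$ be the periodic range function of $V_0$. Formula \eqref{eqtrace} with $\Phi=\Psi_-$ and $T=I$ reads
$$\operatorname{rank}J(\xi)=\sum_{\psi\in\Psi}\sum_{j\geq1}\sum_{k\in\Zn}|\widehat\psi(B^j(\xi+2\pi k))|^2\quad\mbox{a.e.}$$
The map $\cT$ turns $T_k|_{V_0}$ into multiplication by $e^{-i\ip{k}{\xi}}$ on the direct integral of the ranges of the $J(\xi)$. So the left side is the multiplicity function of the shifts on $V_0$, while the right side is the dimension function of $\Psi$. This is the equality of \cite{Web}.
\end{remark}

For the characterizing equations we follow Bownik \cite{Bo2}, with section \ref{convergence} in place of the appeal to \cite{CSS}.

\begin{corollary}\label{equations}
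A finite family $\Psi$ in $\ltworn$ is a NTF wavelet if and only if, for a.e.\ $\xi$, we have $\sum_{\psi\in\Psi}\sum_{j\in\mathbb{Z}}|\widehat\psi(B^j\xi)|^2=1$ and
$$t_s(\xi):=\sum_{\psi\in\Psi}\sum_{j\geq0}\widehat\psi(B^j\xi)\overline{\widehat\psi(B^j(\xi+2\pi s))}=0,\quad(s\in\Zn\setminus B\Zn).$$
\end{corollary}

\begin{proof}
Let $\Theta$ consist of $\Psi_-$ and the functions $D^jT_r\psi$, where $j\geq0$, $\psi\in\Psi$ and $r$ runs through representatives of $\Zn/A^j\Zn$. Then $E_\Theta=E_{\Psi_-}+S_+$. If $\Psi$ is a NTF wavelet, then $\Theta$ is a NTF generator for $\ltworn$, by theorem \ref{average} and lemma \ref{dense}. Conversely, if $\Theta$ is such a generator and $f$ has compact support, then
$$\|f\|^2=S_+(D^Nf)+E_{\Psi_-}(D^Nf).$$
The first term increases to $S_+(f)+S_-(f)$. The second tends to $0$ by lemma \ref{small}, since for the shifts of $\Psi_-$ the function $\rho$ has integral $\sum_{j\geq1}q^{-j}\sum_\psi\|\psi\|^2<\infty$ over each unit cube. So $\Psi$ is a NTF wavelet, by lemma \ref{dense}.
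\par
The functions with Fourier transforms $\chi_{C_0+2\pi k}$, $k\in\Zn$, form a NTF generator for $\ltworn$. By theorem \ref{compare}, $\Theta$ is another one exactly when, a.e., $G_\Theta(\cdot,0)=1$ and $G_\Theta(\cdot,s)=0$ for $s\neq0$. For $j\geq0$, the mean of the character $r\mapsto e^{2\pi i\ip{r}{B^{-j}s}}$ of $\Zn/A^j\Zn$ is $1$ if $B^{-j}s\in\Zn$, and $0$ otherwise. Summing over $r$ thus gives
$$G_\Theta(\xi,s)=\sum_{\psi\in\Psi}\ \sum_{j\in\mathbb{Z},\,B^js\in\Zn}\widehat\psi(B^j\xi)\overline{\widehat\psi(B^j(\xi+2\pi s))}.$$
The case $s=0$ yields the first equation, which ensures absolute convergence for the other $s$. Finally, each $s\neq0$ is $B^ms'$ with $m\geq0$ and $s'\in\Zn\setminus B\Zn$, and then $G_\Theta(\xi,s)=t_{s'}(B^{-m}\xi)$.
\end{proof}

\end{document}
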